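\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gam}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\fie}{\varphi}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
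\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pf}[1][Proof]{\paragraph{#1}}{\hfill$\square$\par\medskip}

\title{The universal extension of a hyperelliptic K3 surface,\\ and the general Godeaux surface with torsion $\ZZ/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the extensions, in all dimensions and by variables of all weights, of a hyperelliptic K3 surface $T\subset\PP(2^4,3^4,4)$ with $10\times\frac12$ points. They are the pullbacks of a single family, whose base is cut out by ten explicit equations in $\AA^{10}$ and has twelve components. In place of Coughlan's Fano $6$-fold we find a one-parameter family of $6$-folds. Using the extra parameter, we obtain the general Godeaux surface with torsion $\ZZ/2$ from these key varieties.
\end{abstract}

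\section{Introduction}
This paper determines all the extensions of a certain graded ring over $\CC$. Take variables $s=(s_1,s_2)$, $t=(t_1,t_2)$ of degree $1$ and $u,v$ of degree $2$. Give $s,u$ \emph{charge} $1$ and $t,v$ charge $-1$. For forms $f(s,t)$, $g(s,t)$ of bidegrees $(3,1)$, $(1,3)$, let $R=R_{f,g}$ be the charge $0$ part of
\[\CC[s,t,u,v]/(u^2-f,\ v^2-g).\]
Then $T=\Proj R\subset\PP(2^4,3^4,4)$ is the double cover of the smooth quadric $\PP^1\times\PP^1$ branched in $C_1\colon f=0$ and $C_2\colon g=0$. It is quasismooth exactly when these curves are smooth and transverse. In that case it is the hyperelliptic K3 surface of \cite{C1}, with a $\frac12$ point over each of the ten points of $C_1\cap C_2$.

Using projection and unprojection, Coughlan \cite{C1} extends $T$ along a tower
\[T\subset W^3\subset W^4\subset W^5\subset W^6\subset\PP(1^4,2^4,3^4,4),\]
and his main theorem asserts that there is a unique quasismooth Fano $6$-fold at the top. The nonhyperelliptic case is the subject of \cite{C2}. We replace the tower by a universal object. An \emph{extension} of $R$ over a graded ring $S=\bigoplus_{n\ge0}S_n$ with $S_0=\CC$ is a flat, nonnegatively graded $S$-algebra $\widetilde R$ with an isomorphism $\widetilde R/S_+\widetilde R\cong R$. If $S$ is a polynomial ring in $k$ variables of any weights, then $\Proj\widetilde R$ is a $(k+2)$-fold containing $T$ as a weighted complete intersection.

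Let $\AA^{10}$ be the space of quadruples $(\xi,\eta,q,r)$. Here $\xi(s)$, $\eta(t)$ are linear forms whose coefficients $\xi_i,\eta_j$ have degree $1$, and $q(s)$, $r(t)$ are quadratic forms whose coefficients have degree $2$. The first pair will add $v\xi+u\eta$ to the equation of the quadric, and the second pair will be added to $f$ and $g$. Write $\{\ ,\ \}_s$ and $\{\ ,\ \}_t$ for the Jacobian determinants in $s$ and in $t$. Write $\langle\ ,\ \rangle$ for the apolarity pairing on forms of bidegree $(m,n)$, so that $\langle\xi^m\eta^n,F\rangle=F(\xi_2,-\xi_1;\eta_2,-\eta_1)$. Finally, put
\[\Delta=r\xi^2-q\eta^2.\]

\begin{mainthm}\label{thm!main}
For arbitrary $f,g$, let $B\subset\AA^{10}$ be the subscheme defined by
\begin{equation}\label{eq!B}
\begin{aligned}
\{q,\xi\}_s&=0,\quad&\langle\xi\Delta,t_jf\rangle&=0,\quad&\langle\xi^2\Delta,\{f,g\}_t\rangle&=0,\\
\{r,\eta\}_t&=0,&\langle\eta\Delta,s_ig\rangle&=0,&\langle\eta^2\Delta,\{f,g\}_s\rangle&=0,
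\end{aligned}
\end{equation}
for $i,j=1,2$. Then $B$ is the base of a universal extension of $R$: every extension over $S$ is its pullback by a unique graded map $\Spec S\to B$.

If $T$ is quasismooth, then $B$ has exactly twelve irreducible components:
\begin{enumerate}
\item[(1)] $B_0=(\xi=\eta=0)$, of dimension $6$;
\item[(2)] the closure $B_1$ of $\{(\xi,\eta,\la\xi^2,\la\eta^2):\la\in\CC\}$, of dimension $5$;
\item[(3)] $B_P=\CC\xi_P\times\CC\eta_P\times\CC\xi_P^2\times\CC\eta_P^2$, of dimension $4$, for each of the ten points $P=(\xi_P=\eta_P=0)$ of $C_1\cap C_2$.
\end{enumerate}
\end{mainthm}

The proof is in Section \ref{sec!equations}. For $\la\in\CC$, let $W_\la\subset\PP(1^4,2^4,3^4,4)$ be the extension given by the map $(\xi,\eta)\mapsto(\xi,\eta,\la\xi^2,\la\eta^2)$.

\begin{cor}\label{cor!pencil}
Let $T$ be quasismooth. Each $W_\la$ is a Fano $6$-fold with canonical singularities and $10\times\frac12$ points, and its graded ring is isomorphic to that of only finitely many others. An extension of $R$ over a polynomial ring, in which the $\xi_i,\eta_j$ span a space of dimension at least $3$, is the pullback of exactly one $W_\la$ by a linear map. In particular, the only extensions of $W_\la$ are cones.
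\end{cor}

A nonzero point $p\in B$ gives an extension $R_p$ by one variable $x$ of degree $1$, through the map $x\mapsto(x\xi,x\eta,x^2q,x^2r)$. We write $V_p=\Proj R_p$.

\begin{thm}\label{thm!3folds}
Let $T$ be quasismooth.
\begin{enumerate}
\item[(1)] For general $p\in B_1$, the variety $V_p$ is a quasismooth Fano $3$-fold of Picard rank $1$ with $h^{1,2}=4$.
\item[(2)] For general $T$ and general $p\in B_P$, the same holds with $h^{1,2}=3$.
\item[(3)] No $V_p$ with $p\in B_0$ is quasismooth, and neither is any extension of $T$ of dimension at least $5$.
\end{enumerate}
\end{thm}

Thus the main theorem of \cite{C1} needs two corrections: the $6$-fold is not unique, and it is not quasismooth. We do not decide whether there is a quasismooth $4$-fold.

The purpose of the $6$-fold in \cite{C1} is to construct Godeaux surfaces, that is, minimal surfaces of general type with $p_g=0$ and $K^2=1$. It is expected there that the method gives an $8$-dimensional component of the moduli space for torsion $\ZZ/2$. However, Dias, Rito and Urz\'ua \cite{DRU} showed that Coughlan's family has at most $7$ moduli. Dias and Rito \cite{DR} then proved, by another method, that this moduli space is irreducible of dimension $8$. The missing parameter is $\la$, as we prove in Section \ref{sec!godeaux}.

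\begin{thm}\label{thm!godeaux}
The general Godeaux surface with torsion $\ZZ/2$ is the quotient by a free involution of a complete intersection of type $(1,1,1,2)$ in $W_\la$, for some quasismooth $T$ and some $\la$.
\end{thm}

Treating extensions as deformations of negative weight goes back to Pinkham \cite{Pi} and Reid \cite{R2}. Universal extensions of smooth K3 surfaces, in a range without obstructions, are constructed in \cite{CDS}. We work at the point $f=g=0$, where there is enough symmetry to find the obstructions by invariant theory. Degenerations of K3 surfaces to double surfaces appear in \cite{GP}, and are applied to extendability in \cite{Mu}. The constants that invariant theory leaves open are fixed with the help of a nodal Fano $3$-fold, using arguments of Beauville \cite{Be} and Friedman \cite{Fr}.

\section{Graded rings and their deformations}\label{sec!rings}
In this section we construct the base of the universal extension for all $f,g$ at once, and bound its equations.

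\subsection{Notation}
The ring $R$ has nine generators
\[a=s_1t_1,\quad b=s_1t_2,\quad c=s_2t_1,\quad d=s_2t_2,\quad u_j=ut_j,\quad v_i=vs_i,\quad w=uv.\]
Let $G$ be the reductive group generated by $\GL_2\times\GL_2\times(\CC^\times)^2$, acting on $s,t,u,v$, and the exchange $\iota\colon s\leftrightarrow t$, $u\leftrightarrow v$. It acts on the space $\AA^{16}$ of pairs $(f,g)$, and on the family of rings $R_{f,g}$.

Let $Z$ be the cone $ad=bc$ without its vertex, and $L_k$ the line bundle on $Z$ of functions of $s,t$ of charge $k$. Then $H^i(L_k)=\bigoplus_{m-n=k}H^i(\PP^1\times\PP^1,\Oh(m,n))$. So $H^1(L_k)=0$ for $|k|\le1$, and $H^1(L_2\oplus L_3v)$ has the \v Cech basis
\begin{equation}\label{eq!classes}
\frac{vs_i}{t_1t_2},\qquad\frac{v}{t_jt_1t_2},\qquad\frac1{t_1t_2}.
\end{equation}
The punctured spectrum of $R$ has structure sheaf $L_0\oplus L_{-1}u\oplus L_1v\oplus L_0uv$, so $R$ has depth $3$.

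We repeatedly use the following deformation of the ambient space. Work on $t\ne0$, replace $s_1$ by two independent variables $a,b$, and impose
\begin{equation}\label{eq!ambient}
at_2-bt_1=xv,
\end{equation}
where $\deg x=1$. At $x=0$ we recover $s_1=a/t_1=b/t_2$. In general, $ad-bc=xvs_2$.

\subsection{The most degenerate ring}
Write $R_o=R_{0,0}$, and let $X$ be its punctured spectrum. This is the complete intersection $u^2=v^2=0$ in a vector bundle over $Z$. Its sheaf of first order deformations is
\[\cT^1=(L_2\oplus L_3v)\oplus(L_{-2}\oplus L_{-3}u),\]
where the two brackets record the changes in $u^2$ and in $v^2$. We write $\TT^i$ for the cotangent cohomology of a ring.

\begin{prop}\label{prop!T}
\begin{enumerate}
\item[(1)] $R_o$ has no derivations of negative degree.
\item[(2)] $\TT^1(R_o)_{<0}=\AA^{10}$. The degree $-1$ part is given by $ad-bc=v\xi+u\eta$, and the degree $-2$ part by $u^2=q$, $v^2=r$.
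\item[(3)] The natural map $\TT^2(R_o)\to H^1(X,\cT^1)$ is injective.
\end{enumerate}
\end{prop}
\begin{pf}
Since $R_o$ has depth $3$, restriction to $X$ is bijective on $\TT^0$ and $\TT^1$, and injective on $\TT^2$ (compare \cite{Sc}). The tangent sheaves fit into exact sequences
\begin{gather*}
0\to\Theta'\to\Theta_X\to\Theta_Z\otimes\Oh_X\to0,\\
0\to\Theta_Z\otimes\Oh_X\to\Oh_X(2)^4\xrightarrow{(d,-c,-b,a)}\Oh_X(4)\to0,
\end{gather*}
where $\Theta'=(L_0\oplus L_1v)u\partial_u\oplus(L_0\oplus L_{-1}u)v\partial_v$. Neither $\Theta'$ nor $\Theta_Z\otimes\Oh_X$ has sections of negative degree, which gives (1).

The negative part of $H^0(\cT^1)$ consists of the pairs $(q,r)$, and all of these come from deformations. Since $H^1(\Theta')=H^1(\Oh_X)=0$, we have
\[H^1(\Theta_X)\subset H^1(\Theta_Z\otimes\Oh_X)=\bigl(R_o/(a,b,c,d)\bigr)(4),\]
and this inclusion records the change in $ad-bc$. The negative part of the right hand side has basis $1,u_j,v_i$. The classes $u_j,v_i$ occur, by (\ref{eq!ambient}) and the action of $G$. The class $1$ does not. Indeed, a deformation of degree $-4$ leaves the relations of degree $5$ unchanged, because $R_o$ is zero in degree $1$, and there is a syzygy
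\[(ad-bc)u_1=a(du_1-cu_2)+c(au_2-bu_1).\]
This proves (2).

An element of the kernel in (3) comes from a class $\delta\in H^2(\Theta_X)$. As it is defined on $\Spec R_o$, evaluating it on the nine generators gives zero in $H^2(\Oh_X)^9$. Now $H^2(\Theta_Z\otimes\Oh_X)$ injects into $H^2(\Oh_X)^4$, so $\delta$ lifts to some $\delta'\in H^2(\Theta')$. By the Koszul sequence $0\to L_k\to L_{k-1}^2\to L_{k-2}\to0$, a class in $H^2(L_k)$ killed by $t_1,t_2$ comes from $H^1(L_{k-2})$. This group is zero for $k=1$ and one-dimensional for $k=0$. So the conditions $\delta'(u_j)=\delta'(v_i)=\delta'(w)=0$ force $\delta'$ to be a multiple of $(u\partial_u-v\partial_v)/(s_1s_2t_1t_2)$. The coboundary of the class $1$ above is nonzero and satisfies the same conditions. Hence $\delta'$ is a coboundary, and $\delta=0$.
\end{pf}

\subsection{The space of extensions}
We now allow $S_0$ to be any $\CC$-algebra, and $f,g$ to have coefficients in $S_0$. Put $\AA^{26}=\AA^{16}\times\AA^{10}$, and let $\mathfrak m$ be the ideal of the origin.

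\begin{prop}\label{prop!univ}
There is a $G$-stable closed subscheme $\cB\subset\AA^{26}$, with a $G$-equivariant family, such that extensions of $R_{f,g}$ over $S$ correspond bijectively to graded maps $\Spec S\to\cB$ lying over $(f,g)$. Extensions have no automorphisms. The ideal $J$ of $\cB$ lies in $\mathfrak m^2$, and $(J/\mathfrak mJ)^*$ is a $G$-submodule of $\TT^2(R_o)$.
\end{prop}
\begin{pf}
Let $I$ be the ideal of $R_o$ in the polynomial ring on the nine generators. Choose a $G$-stable complement $N$ to $I$, and a finite dimensional $G$-stable space $E$ of generators of $I$. Filtering $R_{f,g}$ by degree in $u,v$ gives the associated graded ring $R_o$. Hence an extension over $S$, with chosen lifts of the generators, is $S\otimes N$ as a module. It is presented by relations $e=\psi(e)$, with $e\in E$ and $\psi(e)\in S\otimes N$.

The part of $\psi(e)$ in $N_{\deg e}$ is determined by $f,g$. Take $f,g$ and the other coefficients of $\psi$ as coordinates. The condition that $N$ remains linearly independent modulo the relations defines an affine scheme $H$, which classifies extensions with chosen lifts. The lifts are changed by the unipotent group $U$ of substitutions that add to each generator a polynomial of lower degree.

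The group $U\rtimes G$ acts on $H$. Giving weight $m\gg0$ to $s,t$ and weight $2m+1$ to $u,v$ grades the coordinate rings of $H$ and $U$ positively. The tangent space to $H$ at the vertex is $\AA^{16}\oplus\Hom(I,R_o)_{<0}$. By Proposition \ref{prop!T} it contains $\Lie U$, with quotient $\AA^{26}$. Choose a $G$-equivariant map $\pi\colon H\to\Lie U$ whose derivative is a projection onto this subspace, and put $\cB=\pi^{-1}(0)$. The action map $U\times\cB\to H$ is a base change of
\[U\times H\to\Lie U\times H,\qquad(\gam,z)\mapsto(\pi(\gam^{-1}z),z),\]
so it is \'etale at the vertex. Being graded, it is an isomorphism. Thus $\cB$ classifies extensions, these have no automorphisms, and $\cB$ embeds equivariantly in its tangent space $\AA^{26}$.

Finally, consider the obstruction map $(J/\mathfrak mJ)^*\to\TT^2(R_o)$. A nonzero weight vector in its kernel would lift the family homogeneously to a nonsplit square zero thickening of $\cB$. Since $J$ is zero in degree $0$, the lift would again be an extension of $R_{f,g}$. The universal property would then split the thickening, a contradiction.
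\end{pf}

The subspace $\xi=\eta=0$ lies in $\cB$. By comparison of weights, it classifies the family $u^2=f+q$, $v^2=g+r$. Until the Main Theorem is proved, $B$ denotes the fibre of $\cB$ over $(f,g)$.

\section{Fano 3-folds containing $T$}\label{sec!3folds}
Throughout this section $T$ is quasismooth, and $V=V_p$ with $0\ne p\in B$. We treat the $\frac12$ points as smooth orbifold points. The ring $R$ is Gorenstein and $K_T=0$. So $V$ is Gorenstein, $K_V=-T$, and $H^i(\Oh_V(n))=0$ for $i=1,2$ and all $n$. Since $V$ is smooth along the ample divisor $T$, it has finitely many singular points.

\subsection{Deformations with $T$ fixed}
\begin{lemma}\label{lem!rational}
The singularities of $V$ are rational.
\end{lemma}
\begin{pf}
We first show that $R_p$ has no nonzero derivation $\delta$ of degree $-1$, as in \cite{Wa}. If $\delta(x)\ne0$, then $R_p=(\ker\delta)[x]$ is the trivial extension, contrary to $p\ne0$. If $\delta(x)=0$, then dividing by a power of $x$ gives a nonzero derivation of $R$ of negative degree. This is impossible because extensions have no automorphisms.

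Let $V^\circ$ be the smooth locus. By depth, $H^1(V^\circ,\Oh(-1))=0$. So by the Euler sequence, $\Omega^2_{V^\circ}=\Theta_{V^\circ}(-1)$ has no sections. Hence $H^2(\Oh_{\widetilde V})=0$ for a resolution $\pi\colon\widetilde V\to V$. Now $R^1\pi_*\Oh=0$, as the singularities are isolated and Cohen--Macaulay, and $H^3(\Oh_V)=0$. The Leray spectral sequence gives $R^2\pi_*\Oh=0$.
\end{pf}

The next result adapts \cite{Be} and \cite{Fr}. See also \cite{Na} and \cite{KLPZ} for the Gorenstein terminal case.

\begin{prop}\label{prop!smooth}
\begin{enumerate}
\item[(1)] If $V$ is a local complete intersection, then $B$ is smooth at $p$, of dimension $1+\dim\Ext^1(\Omega_V,K_V)$.
\item[(2)] Suppose that the singularities of $V$ are $k\ge2$ nodes, and that $V$ has a projective small resolution $\widehat V$ with $b_2=2$. Then the map from $T_pB$ to the space $\CC^k$ of first order deformations of the nodes has rank $k-1$. For general $p'$ near $p$, the $3$-fold $V_{p'}$ is quasismooth of Picard rank $1$.
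\end{enumerate}
\end{prop}
\begin{pf}
In (1), the sheaf $\Omega_V$ is reflexive. It equals $\pi_*\Omega_{\widetilde V}$, because $1$-forms near an isolated $3$-fold singularity extend to a resolution \cite{SS}. So $H^1(\Omega_V)$ is a subspace of $H^1(\Omega_{\widetilde V})=\Pic\widetilde V\otimes\CC$, and its elements vanish on all contracted curves. For rational singularities such classes descend to $V$ \cite[12.1.4]{KM}. Hence $H^1(\Omega_V)=\Pic V\otimes\CC$, and this injects into $H^1(\Omega_T)$ by the Hodge index theorem.

Now apply Serre duality to the cohomology of
\[0\to\Omega_V(\log T)(-T)\to\Omega_V\to\Omega_T\to0.\]
It shows that $\Ext^2(\Omega_V(\log T),\Oh_V)=0$, so that $\Def(V,T)$ is smooth. It also shows that the derivative of $\Def(V,T)\to\Def(T)$ has kernel $\Ext^1(\Omega_V,K_V)$, and that its image is the annihilator of $\Pic V$. Line bundles deform with $V$. So the map factors through the locus where $\Pic V$ deforms with $T$, which is smooth with this same tangent space. Therefore the fibre over $T$ is smooth.

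A deformation in this fibre gives the extension $\bigoplus H^0(\Oh(nT))$, once we choose an isomorphism $\Oh_T(T)\cong\Oh_T(1)$. Every deformation of $p$ arises in this way. So the germ of $B$ is smooth of relative dimension $1$ over the fibre, proving (1).

In (2), we have $R\pi_*\Omega^2_{\widehat V}=\mathcal Hom(\Omega_V,K_V)$. Thus the image of $T_pB$ is the kernel of the differential $\CC^k\to H^2(\Omega^2_{\widehat V})$ in the local to global Ext sequence. At a node with exceptional curve $\Gamma$, the corresponding line is the local cohomology group $H^2_\Gamma(\Omega^2_{\widehat V})$, spanned by the class of $\Gamma$; see \cite[\S4]{Fr}. Since $b_2=2$, the $k$ classes are nonzero and proportional. So the kernel is a hyperplane containing a vector with no zero coordinate. By (1), all the nodes can be smoothed within $B$. Finally $h^1(\Omega_V)=1$, so the smoothing has Picard rank $1$ by semicontinuity.
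\end{pf}

\subsection{Construction of nodal 3-folds}
Let $h\in G$ be the involution $u\mapsto-u$. It acts on $B$ by changing the sign of $\eta$.

\begin{prop}\label{prop!nodal}
There is a point $p=(\xi,0,q,r)\in B$ satisfying the hypotheses of Proposition \ref{prop!smooth}(2) in each of the following cases:
\begin{enumerate}
\item[(A)] $\xi$ is general, and $k=3$;
\item[(B)] $T$ is general, $\xi=\xi_P$ for some $P\in C_1\cap C_2$, and $k=2$.
\end{enumerate}
Moreover, $h$ fixes the nodes and acts on $\CC^k$ by $-1$.
\end{prop}
\begin{pf}
In both cases the ruling $\xi=0$ meets $C_2$ in three distinct points. Choose coordinates so that $\xi=s_2$ and
\begin{align*}
f&=s_1^3(\al_1t_1+\al_2t_2)+s_1^2s_2(\be_1t_1+\be_2t_2)+s_2^2\,l(a,b,c,d),\\
g&=s_1t_1t_2(t_1+t_2)+s_2\,e(t),\qquad e=\textstyle\sum e_it_1^{3-i}t_2^i,
\end{align*}
with $l$ linear.

In case (A) we put $\mu=0$. The ratio $\al_1:\al_2$ is the cross ratio of the four branch points on the ruling. At most four rulings of this family are tangent to $C_2$, whereas ten pass through $C_1\cap C_2$. So the cross ratio degenerates on some ruling. It is therefore nonconstant, and we may assume that it is general.

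In case (B) we take $\mu\in\CC$ general, and arrange that $P=(s_2=t_2=0)$, $\al_1=0$, $\al_2=1$. Transversality at $P$ says that $\be_1\ne e_0$.\medskip

\noindent\emph{Step (1) The extension.} To (\ref{eq!ambient}) add the equation
\[v^2=bt_1^2+at_2^2+s_2e+\mu x^2t_2^2.\]
Eliminating $v$ gives
\begin{equation}\label{eq!conic}
b(b-x^2)t_1^2-2abt_1t_2+\kappa t_2^2=x^2s_2e,\qquad\kappa=a^2-x^2a-\mu x^4.
\end{equation}
Consequently
\begin{gather*}
\rho_1=\frac{\kappa-x^2e_3s_2t_2}{t_1},\qquad\rho_2=\frac{b(b-x^2)-x^2e_0s_2t_1}{t_2},\\
F_2=\frac{(b-x^2)(\rho_2-x^2e_1s_2)-2x^2e_0as_2}{t_2}
\end{gather*}
are regular on $t\ne0$. For $F_2$, note that (\ref{eq!conic}) gives $t_1(\rho_2-x^2e_1s_2)\equiv2ab$ modulo $t_2$. When $\mu=0$, the exchange $a\leftrightarrow b$, $t_1\leftrightarrow t_2$, $e_i\leftrightarrow e_{3-i}$ gives a regular $F_1$ in the same way. At $x=0$ we have $\rho_j=s_1^2t_j$ and $F_j=s_1^3t_j$. Our third equation is
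\[u^2=F:=\al_1F_1+\al_2F_2+s_2(\be_1\rho_1+\be_2\rho_2)+s_2^2(l+\la x^2),\]
with $\la\in\CC$ general.

In charge $0$, the three equations define a sheaf $\cA$ of graded algebras on the line $\PP^1$ with coordinates $t$. It is flat over $\CC[x]$, and $\cA/x\cA$ is a sum of line bundles of degree $\ge-1$ with ring of sections $R$. Hence $H^1(\cA)=0$, and $H^0(\cA)$ is an extension $R_p$ with $\xi=s_2$, $\eta=0$. Put $\widehat V=\Proj_{\PP^1}\cA$. It contains $T$ as the divisor $x=0$ and is smooth along it, so from now on we set $x=1$.\medskip

\noindent\emph{Step (2) Smoothness of $\widehat V$.} Let $\Sigma$ be the $3$-fold (\ref{eq!conic}), and $\Sigma_0$ its divisor $s_2=0$. The fibres of $\Sigma_0\to\PP^1$ are parabolas or pairs of distinct parallel lines. It follows that $\Sigma_0$ and $\Sigma$ are smooth. We must show that the branch divisor $F=0$ in $\Sigma$ is smooth. Away from $\Sigma_0$, this holds because $\la$ is general.

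On $\Sigma_0$ we have $F_2=b(b-1)^2/t_2^2$, whose divisor is
\[\Gamma_1+\Gamma_2+2M,\qquad M=(b=1,\ \kappa t_2=2at_1).\]
Here $\Gamma_1,\Gamma_2$ are the copies of $\PP^1$ over the two points $b=\kappa=0$.

In case (A), $M=\Gamma_3+M'$, where $\Gamma_3$ lies over $(a,b)=(0,1)$ and $M'$ is given by $b=1$, $(a-1)t_2=2t_1$. Remove the common part $\Gamma_1+\Gamma_2+\Gamma_3$ from the divisors of $F_1$ and $F_2$. What is left lies in $a=1$ and in $b=1$ respectively. These two divisors are disjoint, since over $a=b=1$ one has $t_2=0$ and the other has $t_1=0$. So they span a free pencil. Each $\Gamma_i$ misses one of them, so the general member is smooth and misses all the $\Gamma_i$. Hence $F$ cuts out a smooth curve on $\Sigma_0$.

In case (B), the curve $M$ is irreducible and misses $\Gamma_1,\Gamma_2$. Along $M$ we have $\rho_2=0$, while $\rho_1=\kappa/t_1=2a/t_2$ has no zeros. Differentiating on the dense part $t_2\ne0$ of $M$ gives $\mathrm dF=(\be_1-e_0)\rho_1\,\mathrm ds_2$ along $M$. This is nowhere zero, so $\widehat V$ is smooth in both cases.\medskip

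\noindent\emph{Step (3) The nodes.} On a curve contracted by $\widehat V\to V$, the functions $a,b,c,d$ are constant and $t$ is not. So the contracted curves are exactly the $\Gamma_i$. Each is cut out locally by $s_2=u=0$, and so has normal bundle $\Oh(-1)^2$. Its image is the node $du_1-cu_2=0$, and $h$ changes the sign of this equation.

As $\widehat V\setminus T$ is a small resolution of an affine $3$-fold, its homology vanishes in degree $4$. Thus $H^2(\widehat V,\QQ)=\Pic\widehat V\otimes\QQ$ injects into $\Pic T\otimes\QQ$. The surfaces $T$ have ten nodes and $8$ moduli, so a very general one has Picard rank $2$. This gives $b_2(\widehat V)=2$ for very general $T$. In each case the orbifolds $\widehat V$ form a connected smooth family, so $b_2=2$ for all of them.
\end{pf}

\section{Equations for the space of extensions}\label{sec!equations}
In this section we prove the Main Theorem \ref{thm!main}. By Propositions \ref{prop!T} and \ref{prop!univ}, the ideal $J$ is generated by three covariants $E_3,E_5,E_6$ of $\SL_2\times\SL_2$, possibly zero, and their images under $\iota$. They correspond to the three kinds of class in (\ref{eq!classes}). So they take values in linear forms in $s$, linear forms in $t$, and scalars respectively. The degrees, and the weights under rescaling $u$ and $v$, are as follows.
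\[\begin{array}{c|rrrrrr|rrr}
&f&g&\xi&\eta&q&r&E_3&E_5&E_6\\\hline
\text{degree}&0&0&1&1&2&2&3&5&6\\
u\text{-weight}&2&0&0&-1&2&0&2&2&2\\
v\text{-weight}&0&2&-1&0&0&2&-1&-1&0
\end{array}\]

\subsection{Three obstructions}
\begin{lemma}\label{lem!tests}
Consider the following linear subspaces of $\AA^{26}$, on which $\xi=xs_2$ and the forms not mentioned are zero:
\begin{enumerate}
\item[(1)] $q=\nu s_1^2$;
\item[(2)] $f=\fie s_1^3t_1$, $r=\mu t_2^2$;
\item[(3)] $f=\fie s_1^3t_2$, $g=\gam s_1t_1^3$, $r=\mu t_2^2$.
\end{enumerate}
The restriction of $J$ is generated by $m=x\nu$, $x^3\fie\mu$, $x^4\fie\gam\mu$ respectively.
\end{lemma}
\begin{pf}
Impose (\ref{eq!ambient}) and $v^2=\gam at_1^2+\mu t_2^2$, where absent parameters are zero. We lift the equation $u^2=f+q$ separately on the charts $t_1\ne0$ and $t_2\ne0$. A multiple of $x$ that is regular on one chart can be absorbed into the lift there. Working modulo such terms, and omitting the factor $\nu$ or $\fie$, repeated substitution of (\ref{eq!ambient}) gives the following differences of lifts:
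\begin{align*}
\frac{a^2}{t_1^2}-\frac{b^2}{t_2^2}&=\frac{xv}{t_1t_2}\Bigl(\frac a{t_1}+\frac b{t_2}\Bigr),\\
\frac{a^3}{t_1^2}-\frac{ab^2}{t_2^2}&\equiv\frac{2xabv}{t_1t_2^2}\equiv\frac{2x^2\mu b}{t_1t_2}\equiv-\frac{2x^3\mu v}{t_1^2t_2},\\
\frac{a^2b}{t_1^2}-\frac{b^3}{t_2^2}&\equiv\frac{2xabv}{t_1^2t_2}\equiv-\frac{2x^2\gam a^2}{t_1t_2}\equiv-\frac{2x^4\gam\mu}{t_1t_2}.
\end{align*}
So modulo $m$ the lifts glue to a formal deformation of $X$. Since $H^1(\Oh_X)=0$, taking sections gives an extension of $R_{f,g}$, equivariant for the diagonal torus of $G$. For this torus, distinct monomials in the parameters have distinct weights, and no nonlinear one has the weight of a coordinate of $\AA^{26}$. So the classifying map is the inclusion, and $J$ restricts into $(m)$.

The obstruction to lifting this deformation modulo $\mathfrak m\cdot m$ maps to a nonzero multiple of one of the classes (\ref{eq!classes}). So $J$ does not restrict into $\mathfrak m\cdot m$.
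\end{pf}

\subsection{Invariant theory}
\begin{prop}\label{prop!eqns}
In suitable equivariant coordinates, $J$ is generated by (\ref{eq!B}) with $\Delta=r\xi^2-\ep q\eta^2$, for some sign $\ep$.
\end{prop}
\begin{pf}
\emph{Step (1) The covariants.} By the table, the terms of $E_3$ have type $q\xi$, $f^2\xi\eta^2$ or $fg\xi^3$. By the Clebsch--Gordan formula, these give the covariants $\{q,\xi\}_s$ and $\{\mathcal H,\xi\}_s$ and no others, where $\mathcal H$ is the Hessian of the cubic $\{f,\eta\}_t$. The first occurs by Lemma \ref{lem!tests}(1). Add a multiple of $\mathcal H$ to the coordinate $q$, and change $r$ symmetrically. We may then assume that $E_3=\{q,\xi\}_s$.

Modulo $E_3$ and $\iota E_3$, the tensors $q\otimes\xi^n$ and $r\otimes\eta^n$ enter only through the products $q\xi^n$ and $r\eta^n$. The possible terms involving $q$ or $r$ are
\begin{align*}
E_5\colon&\quad rf\xi^3,\quad qf\xi\eta^2,\quad qg\xi^3,\\
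E_6\colon&\quad rfg\xi^4,\quad qfg\xi^2\eta^2,\quad q^2\eta^2,\quad qr\xi^2,\quad qf^2\eta^4,\quad qg^2\xi^4,\quad rf^2\xi^2\eta^2.
\end{align*}
By Clebsch--Gordan again, the first two types in each list give one covariant each, and the rest give none. The first type occurs, by Lemma \ref{lem!tests}(2) and (3). So we can write the two components of $E_5$, and $E_6$, as
\begin{equation}\label{eq!E}
\langle r\xi^3-\ep q\xi\eta^2,\ t_jf\rangle+\theta_j,\qquad
\langle r\xi^4-\ep'q\xi^2\eta^2,\ \{f,g\}_t\rangle+\theta,
\end{equation}
where $\ep,\ep'\in\CC$ and $\theta_j,\theta$ are polynomials in $f,g,\xi,\eta$.\medskip

\noindent\emph{Step (2) A component of dimension $5$.} Take $f,g,\xi$ general, and let $f_\xi(t)$, $g_\xi(t)$ be the restrictions of $f,g$ to $\xi=0$. The three quadrics $t_jf_\xi$, $\{f_\xi,g_\xi\}_t$ are linearly independent, because $f_\xi$ does not divide $g_\xi$. So at $\eta=0$ the equations allow at most one $r$, and their only condition on $q$ is $q\in\CC\xi^2$. The fibre of $B\to\AA^4$ over $(\xi,0)$ contains the point $p$ of Proposition \ref{prop!nodal}(A), and is therefore a line.

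Thus the $h$-invariant part of $T_pB$ has dimension at least $3$. It maps to zero in $\CC^3$, whereas $T_pB\to\CC^3$ has rank $2$. Since $B$ is smooth at $p$, it has dimension at least $5$ there. The fibre through $p$ is a line, so $B\to\AA^4$ is dominant, with general fibre of positive dimension.\medskip

\noindent\emph{Step (3) The constants.} Now take $\eta$ general too, and write a bar for evaluation at $(\xi_2,-\xi_1;\eta_2,-\eta_1)$. Then $q=\la\xi^2$ and $r=\mu\eta^2$, and the equations $E_5$, $\iota E_5$ read
\[\mu-\ep\la=-\theta_j/(\bar t_j\bar f),\qquad\la-\ep\mu=-\iota\theta_i/(\bar s_i\bar g).\]
By Step (2) they have a line of solutions. So $\ep^2=1$, and the right hand sides agree up to sign. Their denominators $\bar t_j\bar f$ and $\bar s_i\bar g$ are coprime, so the common value is an invariant polynomial. By its degree and weights it is bilinear in $f$ and $g$, and does not involve $\xi,\eta$. There is no such nonzero invariant, so $\theta_j=0$. Finally, $E_6$ vanishes on the line $\mu=\ep\la$, which gives $\theta=0$ and $\ep'=\ep$.
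\end{pf}

\subsection{An explicit member}
We find the sign from an example, which is needed again in Section \ref{sec!godeaux}. Take
\[f=\fie s_1^3t_1,\quad g=\gam s_1t_1^3,\quad p=(s_2,\ t_2,\ \la s_2^2,\ \mu t_2^2),\quad\mu=\ep\la.\]
The Hessian corrections to $q,r$ vanish here. The exchange $\iota$ acts by $b\leftrightarrow c$, $u_j\leftrightarrow v_j$, $\fie\leftrightarrow\gam$, $\la\leftrightarrow\mu$.

\begin{lemma}\label{lem!example}
We have $\ep=1$. On the chart $x=1$ of $V_p$, the following equations and their images under $\iota$ hold, with $k=2$, $n=-2\mu$, $m=-4\la$ and some constant $k'$:
\begin{align}
ad-bc&=u_2+v_2,\label{eq!1}\\
du_1-cu_2&=\fie(ab+kv_1),\label{eq!2}\\
au_2-bu_1&=w+k'\la d,\label{eq!3}\\
u_1u_2&=\fie(a^2b+av_1+nb)+\la cd,\label{eq!4}\\
u_2^2&=\fie(ab^2+2bv_1+\gam a^2+m\gam)+\la d^2.\label{eq!5}
\end{align}
\end{lemma}
\begin{pf}
The relations of the universal family are homogeneous for the torus fixing $\xi,\eta$. For this torus $u$ has the weight of $s_1s_2t_1$, and $v$ that of $s_1t_1t_2$. So $\fie$, $\gam$ have the weights of $s_2^2t_1/s_1$, $s_1t_2^2/t_1$, and $\la,\mu$ have the weight of $a^2$. The relations are also polynomial in $\xi,\eta$, so no term has smaller $u$-weight or $v$-weight than the left hand side. These conditions leave only the displayed terms of lower degree, with $k,k'$ constant and $m,n$ linear in $\la,\mu$.

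The coefficients of $\la cd$ and $\la d^2$ come from the family with $\xi=\eta=0$. The other numerical coefficients are read off, using $\iota$, from the following family with $\eta=q=r=0$:
\[v=at_2-bt_1,\qquad v^2=\gam at_1^2,\qquad u^2=\fie\frac{a^3}{t_1^2}=\fie\frac{ab^2+2bv_1+\gam a^2}{t_2^2},\]
where $v_1=av/t_1=(bv+\gam at_1)/t_2$. This gives an extension as in Step (1) of Proposition \ref{prop!nodal}.

Put $w'=au_2-bu_1$ and $w''=av_2-cv_1$. Multiply (\ref{eq!1}) by $v_1$, and use the images of (\ref{eq!2}) and (\ref{eq!4}) under $\iota$. This gives
\[u_2v_1=bw''+(k-1)\gam au_1-\mu bd-\iota(n)\gam c.\]
On the other hand, multiply (\ref{eq!2}) by $u_2$, substitute (\ref{eq!4}) and (\ref{eq!5}), and cancel $\fie$. Simplifying by (\ref{eq!1}) and the image of (\ref{eq!2}) gives
\[ku_2v_1=2bw''+k\gam au_1+nbd-m\gam c.\]
The leading forms of $bw''$, $au_1$, $bd$, $c$ are nonzero and have different degrees. Hence $k=2$, $n=-2\mu$ and $m=2\iota(n)=-4\la$. Finally, multiplying (\ref{eq!1}) by $u_2$ gives
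\[u_2v_2=dw'-\fie\gam a^2-\la(d^2-4\fie\gam).\]
Subtract this from its image under $\iota$. We get $(\la-\mu)((1-k')d^2-4\fie\gam)=0$, so $\la=\mu$.
\end{pf}

\subsection{The components}
\begin{pf}[Proof of main theorem]
Propositions \ref{prop!univ} and \ref{prop!eqns} and Lemma \ref{lem!example} prove the first part. Let $T$ be quasismooth. By Euler's formula, $\{f,g\}_s$ and $\{f,g\}_t$ vanish on $C_1\cap C_2$.

If $\xi$ and $\eta$ are both nonzero, then $q=\la\xi^2$, $r=\mu\eta^2$ and $\Delta=(\mu-\la)\xi^2\eta^2$. The remaining equations hold exactly when $\la=\mu$, or the point $\xi=\eta=0$ lies on $C_1\cap C_2$. This gives $B_1$ and the $B_P$.

If $\xi\ne0$ and $\eta=0$, then $q\in\CC\xi^2$. Also $f_\xi\ne0$, since $C_1$ is irreducible. The equations of degree $5$ say that $r\in\CC f_\xi^2$. Those of degree $6$ then say that $r=0$ or $f_\xi$ divides $g_\xi$. So the point lies in $B_1$ or some $B_P$. The case $\xi=0$, $\eta\ne0$ is symmetric, and what remains is $B_0$. None of these twelve irreducible sets contains another.
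\end{pf}

\begin{pf}[Proof of Corollary \ref{cor!pencil}]
The $6$-fold $W_\la$ has $K=\Oh(-4)$ and is quasismooth along $T$, which contains all its orbifold points. The complement of $T$ is flat over $\PP^3$, and its fibres have rational singularities by Lemma \ref{lem!rational}. The total space of such a family over a smooth base has rational singularities \cite{El}. They are Gorenstein, hence canonical.

A graded isomorphism between the rings of $W_\la$ and $W_{\la'}$ induces an automorphism of $R$. Acting on $B$, this carries the image of one classifying map to that of the other. A polarised K3 surface has finitely many automorphisms, so $\la$ determines $\la'$ up to finitely many choices.

Suppose that the $\xi_i,\eta_j$ span a space of dimension at least $3$, say with $\xi_1,\xi_2$ independent. Then the classifying map lands in $B_1$. So $q=\la\xi^2$ and $r=\la\eta^2$, for a rational function $\la$ of degree $0$. Since $\la\xi_1^2$ and $\la\xi_2^2$ are polynomials, $\la$ is constant. For an extension of $W_\la$, the linear map $(\xi,\eta)$ is surjective, so the pullback is a cone.
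\end{pf}

\begin{pf}[Proof of Theorem \ref{thm!3folds}]
The points of Proposition \ref{prop!nodal} are smooth points of $B$, lying in $B_1$ and $B_P$ respectively. Proposition \ref{prop!smooth} gives quasismooth $3$-folds of Picard rank $1$ nearby. For these, $\Ext^1(\Omega_V,K_V)=H^1(\Omega^2_V)$, so $h^{1,2}$ is one less than the dimension of the component. This proves (1) and (2).

The affine fibre over a point of $B_0$ has a point with tangent cone $u^2=q$, $v^2=r$, inside the cone over $\PP^2\times\PP^2$. This has codimension $6$ and multiplicity $8<2^6$, so it is not a complete intersection.

Suppose that an extension over $\AA^k$ is quasismooth. Then its fibres over $\AA^k\setminus0$ are local complete intersections. So $\AA^k\setminus0$ maps outside $B_0$, which means that the linear map $(\xi,\eta)$ is injective. If $k\ge3$, the classifying map lands in $B_1$, and some nonzero point has $(\xi,\eta)\in\CC\xi_P\times\CC\eta_P$. That point maps to $B_1\cap B_P$, where $B$ is singular. This contradicts Proposition \ref{prop!smooth}(1).
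\end{pf}

\section{Godeaux surfaces with torsion $\ZZ/2$}\label{sec!godeaux}
In this section we prove Theorem \ref{thm!godeaux}. The involution on $T$, and the choice of an anti-invariant quadric section, are those of \cite{C1}. The lift of the involution comes from the universal property.

\subsection{The involution}
Define $\sigma\in G$ by $s\mapsto t$, $t\mapsto-s$, $u\mapsto-v$, $v\mapsto u$. On the generators it is the involution
\[(a,b,c,d)\mapsto(-a,-c,-b,-d),\qquad u_j\leftrightarrow v_j,\qquad w\mapsto-w.\]
For any $f,\xi,\la$, it fixes the point of $\cB$ given by
\begin{equation}\label{eq!sym}
g(s,t)=-f(t,s),\qquad\eta(t)=\xi(t),\qquad p=(\xi,\eta,\la\xi^2,\la\eta^2).
\end{equation}
So $\sigma$ acts on $R_p$, fixing $x$. For general $f$ the surface $T$ is quasismooth, as the example $f=s_1^3t_2-s_2^3t_1$ shows. Let $Y\subset V_p$ be cut out by a member $\ell$ of the anti-invariant net spanned by $a$, $d$, $b+c$. Then $Y$ is a complete intersection of type $(1,1,1,2)$ in $W_\la$.

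\begin{prop}\label{prop!free}
For general $f,\xi,\la,\ell$, the surface $Y$ is smooth, $\sigma$ acts freely on it, and $Y/\sigma$ is a Godeaux surface with torsion $\ZZ/2$.
\end{prop}
\begin{pf}
The base locus of the net never meets $T$, because $ad=bc$ there. We claim that in general it contains no fixed point, and that $d=0$ is a smooth surface along it. These conditions are open. So it is enough to check them on the example of Lemma \ref{lem!example}, with $\fie=1$, $\gam=-1$ and $\la\ne0$.

Put $a=d=0$ and $c=-b$. Equations (\ref{eq!1})--(\ref{eq!3}) and their images give
\[u_2+v_2=b^2,\qquad2v_1=bu_2,\qquad2u_1=bv_2,\qquad w=-bu_1=bv_1.\]
Hence $b^4=0$. So $b=u_1=v_1=w=0$ and $v_2=-u_2$, and $u_2^2=4\la$ by (\ref{eq!5}). These two points are exchanged by $\sigma$. At either point, the linear parts of the same equations determine the differentials of $u_1,u_2,v_1,v_2,a,w$ in terms of those of $b,c,d$. So $b,c,d$ are local coordinates on $V_p$, and the claim follows.

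Any other fixed point satisfies $x=b-c=0$. It also satisfies $w=0$, because $w/\ell^2$ is anti-invariant. For general $f$ there are finitely many such points. By Bertini's theorem, a general $Y$ avoids them, as well as the singular and orbifold points of $V_p$, and is smooth.

By adjunction $K_Y=\Oh(1)$, so $Y$ is regular with $p_g=1$ and $K^2=2$. Thus $Y/\sigma$ is a Godeaux surface with torsion of even order. The torsion group is cyclic of order at most $5$ by \cite{R1}. Suppose that it is $\ZZ/4$, with generator $\tau$, and take nonzero sections $x_\pm$ of $K\pm\tau$. Then $x_+^2$, $x_+x_-$, $x_-^2$ are independent sections of $2K_Y$ with a quadratic relation. But the only relation of degree $4$ on $Y$ involves $v\xi+u\eta\ne0$, a contradiction.
\end{pf}

\subsection{The number of moduli}
\begin{pf}[Proof of Theorem \ref{thm!godeaux}]
The data $f,\xi,\la,[\ell]$ depend on $8+2+1+2=13$ parameters. The moduli space of Godeaux surfaces with torsion $\ZZ/2$ is irreducible of dimension $8$ by \cite{DR}. So it suffices to show that the general fibre of our map to it has dimension at most $5$.

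An element of $\TT^1(R_p)_{-2}$ is an extension of $R$ over $\CC[x,y]/(y^2)$, with $\deg y=2$, that reduces to $R_p$. By the Main Theorem it is a tangent vector to $B$ at $p$ that changes only $q$ and $r$. Linearising (\ref{eq!B}) gives
\[\dot q=\dot\la\xi^2,\qquad\dot r=\dot\mu\eta^2,\qquad(\dot\la-\dot\mu)\bar f=0.\]
So $\TT^1(R_p)_{-2}$ is spanned by $\partial/\partial\la$, which is $\sigma$-invariant by (\ref{eq!sym}).

Consider first order graded deformations of the surjection $R_p\to R_p/(\ell)$. Those that are trivial on $R_p/(\ell)$ come from
\[\TT^1(R_p,\ell R_p)_0=\ell\otimes\TT^1(R_p)_{-2}.\]
This space is anti-invariant, since $\ell$ is. So an equivariant deformation of the pair $(V_p,Y)$ that is trivial on $Y$ is trivial. Hence the pair, with its involution, is constant on a dense open subset of each component of a general fibre.

An isomorphism of such pairs, scaled to fix $x$, induces an isomorphism $R_{f,g}\cong R_{f',g'}$ commuting with $\sigma$. This respects the quadric and the branch curves, so it comes from an element of $G$. By the universal property, that element also carries $p$ to $p'$ and $[\ell]$ to $[\ell']$. The involution $\sigma$ exchanges the two halves of the $10$-dimensional algebra $\Lie G$, so its centraliser has dimension $5$. The fibres therefore have dimension at most $5$, as required.
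\end{pf}

\begin{rmk}\rm
If only finitely many values of $\la$ are allowed for each $T$, the same count gives at most $12-5=7$ moduli. This agrees with the bound found in \cite{DRU} for the family of \cite{C1}.
\end{rmk}

\end{document}
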